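\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DL}{\mathcal{D}_L}

\begin{document}

\title[Sharp local stability of the log-Sobolev inequality]{A Short Proof of the Sharp Local Stability of the Log-Sobolev Inequality on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Tang on the sharp local stability of Beckner's log-Sobolev inequality on the sphere $\Sn$. The entropy is written as an integral over levels and the energy as a sum over degrees, and the two are compared term by term. The proof does not use Beckner's inequality itself or the linearized Euler--Lagrange equation. It also replaces the remainder $o(d^2)$ by an explicit multiple of $d^3$, which is the optimal order when $n\geq2$.
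\end{abstract}

\maketitle

\section{Introduction}

Once the optimizers of a functional inequality are known, one may ask whether its deficit controls the distance to them, and with which constant. Close to the optimizers, the expected constant is a spectral gap of the second variation. The real work is to control the terms of higher order uniformly.

The purpose of this paper is to do this in a simple way for the conformally invariant log-Sobolev inequality on $\Sn$, and so to reprove the main theorem of Chen, Lu and Tang \cite{CLT} (see Theorem \ref{main}). We first recall the inequality and the earlier work. Throughout, $n\geq 1$ and all functions are real-valued.

\subsection{The log-Sobolev inequality on the sphere $\Sn$}

Let $d\omega$ be the surface measure, let $\|\cdot\|_2$ be the norm of $L^2(\Sn,d\omega)$, and put
$$C_n=\frac4n\,\frac{\pi^{n/2}}{\Gamma(n/2)}=\frac2n\,|\mathbb{S}^{n-1}|.$$
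We consider the deficit
$$LS(u)=\iint_{\Sn\times\Sn}\frac{|u(\omega)-u(\eta)|^2}{|\omega-\eta|^n}\,d\omega\, d\eta-C_n\int_{\Sn}u^2\ln\frac{u^2|\Sn|}{\|u\|_2^2}\,d\omega$$
on the space $\DL$ of those $u\in L^2(\Sn)$ for which the double integral is finite. With $B^{n+1}$ the open unit ball of $\mathbb{R}^{n+1}$, set
$$M=\{c(1-\xi\cdot\omega)^{-n/2}:\ c\in\mathbb{R},\ \xi\in B^{n+1}\},\qquad d(u,M)=\inf_{\phi\in M}\|u-\phi\|_2 .$$
The following result of Beckner \cite{Be1992,Be1997} motivates the problem, although we shall not use it.

\begin{theoremA}
For $u\in\DL$ one has $LS(u)\geq0$, with equality exactly when $u\in M$.
\end{theoremA}

\subsection{Stability of Sobolev and log-Sobolev inequalities}

The stability question for the Sobolev inequality was raised by Brezis and Lieb \cite{BrLi} and settled by Bianchi and Egnell \cite{BiEg}. Chen, Frank and Weth \cite{ChFrWe} treated all fractional orders. K\"onig \cite{Ko} showed that the best global constant lies strictly below the local one, and Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} found explicit constants with the right dependence on the dimension. For Beckner's inequality, the local result is \cite[Theorem 1.2]{CLT}.

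\begin{theoremB}
For $u\in\DL$ with $\|u\|_2=1$,
$$LS(u)\geq\frac{8\pi^{n/2}}{\Gamma(n/2)(n+2)}\,d^2(u,M)+o(d^2(u,M)),$$
where the remainder depends on $u$ only through $d(u,M)$. The constant is sharp.
\end{theoremB}

The argument in \cite{CLT} identifies the tangent space of $M$ with the kernel of the linearized Euler--Lagrange equation, computes the spectrum as a limit of fractional integrals, and expands $LS$ to second order. The uniformity of the remainder does not follow from this expansion alone, and it is not addressed in the arXiv version of \cite{CLT}. Indeed, the entropy is unbounded on every $L^2$ neighborhood of a constant, and hence so is its Taylor remainder.

The same authors later proved global stability with a smaller constant \cite{CLT2}. They cut the perturbation into three pieces as in \cite{DEFFL}, obtain stability of the fractional Sobolev inequality, and let its order tend to zero. Recently Chen and Wang \cite{ChWa} proved that the best global constant is attained for $n\geq2$.

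\subsection{Sharp local stability with an explicit remainder}

We prove Theorem B, including the uniformity, in the following stronger form.

\begin{theorem}\label{main}
Let $K_n=2C_n\big(1+\sqrt{2/n!}\,(2+\frac n2)^{n/2}\big)$. Every $u\in\DL$ with $\|u\|_2=1$ satisfies
\begin{equation}\label{eq:main}
LS(u)\geq\frac{8\pi^{n/2}}{\Gamma(n/2)(n+2)}\,d^2(u,M)-K_n\,d^3(u,M).
\end{equation}
The constant in front of $d^2$ cannot be increased, even if the last term is replaced by an arbitrary $o(d^2)$. If $n\geq2$, the last term cannot be replaced by $o(d^3)$.
\end{theorem}

Here is the idea. The Taylor remainder of $x^2\ln x$ at $x=1$ is at most $\int_1^\infty(x-s)_+^2\,ds/s$. The part of $u$ of degree at most $l$ is bounded by a number $s_l$, so only the degrees above $l$ can lift $|u|$ over the level $s_l$. Finally, $\ln(s_{l+1}/s_l)$ is at most the gap between the $l$-th and the $(l+1)$-st eigenvalue of the energy. Thus each gap pays for one range of levels, and the gap that gives the sharp constant is never spent.

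Cutting frequencies at a point that depends on the level is a known way to prove Sobolev inequalities. It goes back to Chemin and Xu \cite{ChXu}, and we use it in the form developed by Rumin \cite{Ru1,Ru2}, who also obtained log-Sobolev inequalities from spectral densities. Our observation is that, applied to the Taylor remainder on $\Sn$, it loses nothing in the stability constant. The reduction to a nearest optimizer is the usual one \cite{BiEg,ChFrWe,CLT}, and the test functions are those of \cite{CLT,Ko}. The results of \cite{CLT} on the Moser--Onofri inequality and on other distances are not considered here.

The paper is arranged as follows. Section 2 fixes the notation and, to keep the paper self-contained, derives the known conformal invariance and spectrum of the energy from a single identity. Section 3 contains the comparison just described and the proof of Theorem \ref{main}.

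\section{Preliminary}

From now on $d\sigma=d\omega/|\Sn|$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sn,d\sigma)$. Put
$$\cE(f,g)=\frac1{2C_n|\Sn|}\iint\frac{(f(\omega)-f(\eta))(g(\omega)-g(\eta))}{|\omega-\eta|^n}\,d\omega\, d\eta,\qquad \cE(f)=\cE(f,f).$$
For $u\in\DL$ with $\|u\|=1$ define
$$\delta(u)=\cE(u)-\int u^2\ln|u|\,d\sigma,\qquad \rho(u)=\inf_{\phi\in M}\|u-\phi\|.$$
The function $|\Sn|^{-1/2}u$ is normalized as in Theorem \ref{main}. It has deficit $2C_n\delta(u)$ and distance $\rho(u)$ from $M$. Hence \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\delta(u)\geq\frac n{n+2}\,\rho(u)^2-\frac{K_n}{2C_n}\,\rho(u)^3 .
\end{equation}
For $f\in C^1(\Sn)$ the integral
$$Lf(\omega)=\frac1{C_n}\int_{\Sn}\frac{f(\omega)-f(\eta)}{|\omega-\eta|^n}\,d\eta$$
converges absolutely, and $L$ is bounded from $C^1$ to $L^\infty$. By Fubini's theorem,
\begin{equation}\label{eq:parts}
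\cE(f,g)=\int g\,Lf\,d\sigma\qquad\text{for } f\in C^1,\ g\in L^1 .
\end{equation}

\subsection{Spherical harmonics}

Let $\cP_l$ be the space of restrictions to $\Sn$ of polynomials of degree at most $l$, with $\cP_{-1}=\{0\}$. The spherical harmonics of degree $l$ form the space $\cH_l=\cP_l\ominus\cP_{l-1}$, and we write $u_l$ for the projection of $u$ onto $\cH_l$ (see \cite{SW}). By the inequality of arithmetic and geometric means,
$$\dim\cP_l=\binom{n+l}{n}+\binom{n+l-1}{n}=\frac{2l+n}{n!}\prod_{j=1}^{n-1}(l+j)\leq\frac2{n!}\Big(l+\frac n2\Big)^n .$$
The sum of the squares of an orthonormal basis of $\cP_l$ is rotation invariant, so it equals $\dim\cP_l$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:sup}
\|p\|_\infty\leq\beta_l\|p\|\quad\text{for }p\in\cP_l,\qquad\text{where }\ \beta_l=\sqrt{\frac2{n!}}\,\Big(l+\frac n2\Big)^{n/2}.
\end{equation}
Note that $K_n/(2C_n)=1+\beta_2$.

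\subsection{Conformal invariance and the spectrum}

For a M\"obius transformation $\Phi$ of $\Sn$ with Jacobian $J_\Phi$, let $u_\Phi=J_\Phi^{1/2}\,u\circ\Phi$. This is a unitary action of the M\"obius group on $L^2$. We use two standard facts. First, the functions $1_\Phi=J_\Phi^{1/2}$ are exactly the functions
$$v_\xi(\omega)=\bigg(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\bigg)^{n/2},\qquad\xi\in B^{n+1}.$$
In particular $\|v_\xi\|=1$, and the action preserves $M$ and $\rho$. Second, with $v=J_\Phi^{1/2}$,
\begin{equation}\label{eq:chord}
|\Phi(\omega)-\Phi(\eta)|^n=v(\omega)\,v(\eta)\,|\omega-\eta|^n .
\end{equation}

The statements of the next two lemmas are known; see \cite{Be1992,Be1997,FKT} and \cite[Lemma 3.1]{CLT}.

\begin{lemma}\label{lem:inv}
We have $Lv_\xi=v_\xi\ln v_\xi$. Consequently, if $u\in\DL$ and $\|u\|=1$, then $u_\Phi\in\DL$ and $\delta(u_\Phi)=\delta(u)$.
\end{lemma}

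\begin{proof}
Let $v=v_\xi=J_\Phi^{1/2}$. In polar coordinates,
$$I(\varepsilon):=\int_{|\omega-\eta|>\varepsilon}\frac{d\eta}{|\omega-\eta|^n}=|\mathbb{S}^{n-1}|\ln\frac1\varepsilon+\mathrm{const}+o(1)\qquad(\varepsilon\to0).$$
The image under $\Phi$ of the cap $|\omega-\eta|\leq\varepsilon$ lies between two caps centered at $\Phi(\omega)$, of radii $(1\pm o(1))\,v(\omega)^{2/n}\varepsilon$. So \eqref{eq:chord} and a change of variables give
\begin{align*}
\int_{|\omega-\eta|>\varepsilon}\frac{v(\eta)\,d\eta}{|\omega-\eta|^n}
&=v(\omega)\int_{|\omega-\eta|>\varepsilon}\frac{J_\Phi(\eta)\,d\eta}{|\Phi(\omega)-\Phi(\eta)|^n}\\
&=v(\omega)\big(I(\varepsilon)-C_n\ln v(\omega)\big)+o(1).
\end{align*}
Subtracting this from $v(\omega)I(\varepsilon)$ yields $Lv=v\ln v$.

Now let $U=u\circ\Phi$, so that $u_\Phi=vU$. With primes denoting values at $\eta$,
$$(vU-v'U')^2=vv'(U-U')^2+(v-v')(vU^2-v'U'^2).$$
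Divide by $|\omega-\eta|^n$ and integrate, using \eqref{eq:chord} for the first term and \eqref{eq:parts} for the second. This gives
$$\cE(u_\Phi)=\cE(u)+\int vU^2\,Lv\,d\sigma=\cE(u)+\int u_\Phi^2\ln v\,d\sigma .$$
The last integral is finite, and the same term is added to $\int u^2\ln|u|\,d\sigma$ when $u$ is replaced by $u_\Phi$.
\end{proof}

\begin{lemma}\label{lem:spec}
On $\cH_l$ the operator $L$ is multiplication by $\lambda_l=\sum_{k=0}^{l-1}\frac n{n+2k}$. Moreover, $\cE(u)\geq\sum_l\lambda_l\|u_l\|^2$ for all $u\in\DL$.
\end{lemma}

\begin{proof}
Let $\alpha=n/2$, $e\in\Sn$, $z=e\cdot\omega$ and $|t|<1$. For $\xi=te$, the identity of Lemma \ref{lem:inv} reads
$$L(1-tz)^{-\alpha}=\alpha\,\partial_\alpha(1-tz)^{-\alpha}+\frac\alpha2\ln(1-t^2)\,(1-tz)^{-\alpha}.$$
Insert the series $(1-tz)^{-\alpha}=\sum_l b_l(\alpha)t^lz^l$, which converges in $C^1(\Sn)$ and has $b_l(\alpha)=\alpha(\alpha+1)\cdots(\alpha+l-1)/l!$. Since $\alpha b_l'/b_l=\lambda_l$, the coefficients of $t^l$ show that $(L-\lambda_l)z^l\in\cP_{l-1}$. The powers $(e\cdot\omega)^k$ with $k\leq l$ span $\cP_l$, so $L$ preserves each $\cP_l$ and $(L-\lambda_l)\cP_l\subset\cP_{l-1}$. For $Y\in\cH_l$, the function $p=(L-\lambda_l)Y\in\cP_{l-1}$ vanishes, because $\|p\|^2=\langle Y,(L-\lambda_l)p\rangle=0$ by \eqref{eq:parts}. Finally, \eqref{eq:parts} gives
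$$0\leq\cE(u-u_0-\dots-u_N)=\cE(u)-\sum_{l\leq N}\lambda_l\|u_l\|^2$$
for every $N$.
\end{proof}

\section{Stability of the log-Sobolev inequality on the sphere $\Sn$}

The proof rests on the following bound for the entropy.

\begin{lemma}\label{lem:key}
Let $u=a+\sum_{k\geq2}u_k\in L^2(\Sn)$ with $a\geq0$ and $\|u\|=1$, and let $\rho=\|u-a\|$. Then
$$\int u^2\ln|u|\,d\sigma\leq\rho^2+(1+\beta_2)\rho^3+\sum_{k\geq2}(\lambda_k-\lambda_2)\|u_k\|^2 .$$
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Since $(x^2\ln x)'''=2/x$, Taylor's formula at $x=1$ reads
\begin{equation}\label{eq:taylor}
x^2\ln x=\frac{x^2-1}2+(x-1)^2+\int_1^x(x-s)^2\,\frac{ds}s,\qquad x\geq0,
\end{equation}
and the integral is negative for $x<1$. Put $x=|u|$ and integrate over $\Sn$. The first term contributes $0$. As $0\leq1-a\leq1-a^2=\rho^2\leq1$, the second contributes at most $\|u-1\|^2=\rho^2+(1-a)^2\leq\rho^2+\rho^3$. Thus
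\begin{equation}\label{eq:levels}
\int u^2\ln|u|\,d\sigma\leq\rho^2+\rho^3+\int_1^\infty\big\|(|u|-s)_+\big\|^2\,\frac{ds}s .
\end{equation}

Let $s_1=1$ and $s_l=1+\beta_l\rho$ for $l\geq2$. These levels increase to infinity. By \eqref{eq:sup} we have $|u_0+\dots+u_l|\leq s_l$ for all $l\geq1$. Hence $(|u|-s)_+\leq|u-u_0-\dots-u_l|$ for $s\geq s_l$, and so
$$\big\|(|u|-s)_+\big\|^2\leq\sum_{k>l}\|u_k\|^2\qquad\text{for }s\geq s_l .$$
Moreover, $\ln(s_2/s_1)\leq\beta_2\rho$, while for $l\geq2$
$$\ln\frac{s_{l+1}}{s_l}\leq\ln\frac{\beta_{l+1}}{\beta_l}=\frac n2\ln\Big(1+\frac2{n+2l}\Big)\leq\frac n{n+2l}=\lambda_{l+1}-\lambda_l .$$
Splitting the last integral in \eqref{eq:levels} at the points $s_l$, we find that it is at most
$$\beta_2\rho^3+\sum_{l\geq2}(\lambda_{l+1}-\lambda_l)\sum_{k>l}\|u_k\|^2=\beta_2\rho^3+\sum_{k\geq2}(\lambda_k-\lambda_2)\|u_k\|^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
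We first prove \eqref{eq:goal}. Let $u\in\DL$ with $\|u\|=1$. Minimizing $\|u-cv_\xi\|$ over $c$ gives
\begin{equation}\label{eq:dist}
\rho(u)^2=1-a^2,\qquad a=\sup_{\xi\in B^{n+1}}|\langle u,v_\xi\rangle| .
\end{equation}
When $\xi$ tends to a point of $\Sn$, the unit vectors $v_\xi$ tend to $0$ almost everywhere, hence weakly in $L^2$. So the supremum is attained, say at $v_\xi=1_\Phi$. By Lemma \ref{lem:inv} we may replace $u$ by $\pm u_{\Phi^{-1}}$ and assume that $\langle u,1\rangle=a$. Then $\xi\mapsto\langle u,v_\xi\rangle$ has a maximum at $\xi=0$. Since
\begin{equation}\label{eq:exp}
v_\xi=1+\frac n2\,\xi\cdot\omega+O(|\xi|^2)\qquad\text{uniformly on $\Sn$ as }\xi\to0,
\end{equation}
it follows that $u_1=0$. Thus Lemma \ref{lem:key} applies with $\rho=\rho(u)$. Subtracting its bound from the inequality $\cE(u)\geq\sum_{k\geq2}\lambda_k\|u_k\|^2$ of Lemma \ref{lem:spec}, we obtain
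$$\delta(u)\geq(\lambda_2-1)\rho^2-(1+\beta_2)\rho^3 .$$
This is \eqref{eq:goal}, because $\lambda_2-1=\frac n{n+2}$.

\medskip

We turn to sharpness. Fix $Y\in\cH_2$ with $\|Y\|=1$. For small $\varepsilon>0$ consider the positive function $w_\varepsilon=\sqrt{1-\varepsilon^2}+\varepsilon Y$, which has norm $1$. There are constants $c,C>0$ such that, for all $\xi\in B^{n+1}$,
$$\langle1,v_\xi\rangle=1-\tfrac12\|v_\xi-1\|^2\leq1-c|\xi|^2,\qquad|\langle Y,v_\xi\rangle|\leq C|\xi|^2 .$$
Near $\xi=0$ both bounds follow from \eqref{eq:exp}. Away from $0$ they hold because $|\langle Y,v_\xi\rangle|\leq1$, and because $\|v_\xi-1\|$ is continuous, positive, and tends to $\sqrt2$ at the boundary. Hence, for small $\varepsilon$, the positive function $\langle w_\varepsilon,v_\xi\rangle$ is largest at $\xi=0$, and \eqref{eq:dist} gives $\rho(w_\varepsilon)=\varepsilon$.

Next, $\cE(w_\varepsilon)=\lambda_2\varepsilon^2$, and the integral in \eqref{eq:taylor} equals $\frac13(x-1)^3+O((x-1)^4)$ near $x=1$. Therefore
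\begin{equation}\label{eq:test}
\delta(w_\varepsilon)=\frac n{n+2}\,\varepsilon^2-\frac{\varepsilon^3}3\int Y^3\,d\sigma+O(\varepsilon^4).
\end{equation}
This shows that the constant $\frac n{n+2}$ in \eqref{eq:goal} is sharp.

If $n\geq2$, take for $Y$ a positive multiple of $\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1$, as in \cite{Ko,CLT}. The only monomial in the cube of this polynomial that is even in every variable is $6\omega_1^2\omega_2^2\omega_3^2$, so $\int Y^3\,d\sigma>0$. By \eqref{eq:test}, the cubic term in \eqref{eq:goal} cannot be replaced by $o(\rho^3)$.
\end{proof}

\end{document}
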